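\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\sk}{skew}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cU}{\mathcal U}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Fourth Moments and Global Convergence\\ in Independent Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The JADE and symmetric FastICA estimates are defined as global maximizers of nonconcave criteria on the orthogonal group, but they are computed by local iterations. We prove that local iterations find them. For $p$ sub-Gaussian sources, a sample size of order $p^3$ suffices for the JADE criterion to have a single local maximizer, up to order and signs. The same holds for the symmetric FastICA criterion when the kurtosis values have a common sign. In both cases a shifted fixed-point algorithm converges to the estimate from almost every initial value. The proof rests on a perturbation theorem whose dependence on $p$ is optimal. We also treat the classical symmetric FastICA iteration at the model distribution, in every dimension and for kurtosis values of arbitrary signs. From almost every initial value it separates the sources, unless the matrix that it inverts becomes singular in the limit. A simple safeguard removes this exception.
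\end{abstract}

\section{Introduction}

Rotating a set of variables so as to maximize a sum of fourth powers is an old idea in multivariate analysis, best known through the varimax criterion of Kaiser (1958). In independent component analysis (ICA) such a rotation recovers the latent independent variables (Comon, 1994). Two standard procedures of this type are JADE (Cardoso and Souloumiac, 1993) and the kurtosis version of symmetric FastICA (Hyv\"arinen, 1999). Miettinen et al.\ (2015) derived their limiting distributions and found them to be, in most cases, the most efficient of the classical fourth moment methods.

These limit theorems concern a suitably chosen sequence of solutions of the estimating equations. The equations have many solutions, and the user obtains the one to which an iteration happens to converge. The statistical theory therefore describes the computed value only if the iteration does not stop at a wrong local maximum or at a saddle point.

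When the components are extracted one at a time, the population problem is well understood (Delfosse and Loubaton, 1995; Hyv\"arinen and Oja, 1997). When they are estimated simultaneously, the orthogonality constraint couples them and much less is known. For symmetric FastICA, Oja and Yuan (2006) proved local convergence and studied the global behavior for two sources. Zhai et al.\ (2020) considered a closely related iteration in dictionary learning. They proved global convergence of its deterministic version in dimension two and conjectured it, under mild conditions, in all dimensions. Boumal (2024) and Jin (2026) showed that the signed permutations are the only local maximizers of $\sum_{k,l}u_{kl}^4$ on the orthogonal group, and that all other stationary points have a direction of positive curvature. This settles the shape of the population criterion for equal kurtosis values. For Jacobi-type algorithms, convergence to a stationary point is known (Li, Usevich and Comon, 2018), but such results do not identify the limit.

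In this paper we prove global results for the sample criteria and for the fixed-point algorithms. Theorem~\ref{land} shows that the absence of false local maxima survives unequal kurtosis values and perturbations of order $1/p$, and that this order cannot be improved. Theorem~\ref{sample}, the main result, gives uniqueness of the local maximizer and convergence from almost every initial value when the sample size is of order $p^3$. Theorem~\ref{pop} covers the classical symmetric FastICA iteration with kurtosis values of both signs. To our knowledge, these are the first results that identify the limits of these simultaneous iterations in arbitrary dimension without a good initial value. All proofs are in the Appendix.

\section{Notation and Preliminary Results}

Let $p\ge2$ and let $\cU$ be the group of orthogonal $p\times p$ matrices $U=(u_1,\dots,u_p)'=(u_{kl})$. Null sets in $\cU$ refer to the Haar measure. The letters $P$ and $J$ denote permutation matrices and diagonal matrices of signs, and $e_1,\dots,e_p$ is the standard basis. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean (Frobenius) inner product and norm, and $\|\cdot\|_\op$ and $\|\cdot\|_*$ for the operator and nuclear norms. Further, $\sk(X)=(X-X')/2$, $\off(X)$ is the off-diagonal part of $X$, and $U^{\circ3}=(u_{kl}^3)$. Schur's inequality for entrywise products gives $\|U^{\circ3}\|_\op\le1$.

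We denote by $\pol(G)$ any maximizer $V\in\cU$ of $\ip GV$. Then $GV'$ is symmetric and nonnegative definite. For nonsingular $G$ we have $\pol(G)=G(G'G)^{-1/2}$.

A quartic form $h$ on $\mathbb R^p$ is identified with its symmetric four-linear form. We put $\|h\|_\infty=\max_{\|u\|=1}|h(u)|$, which is also the maximum of $|h(u,v,x,y)|$ over unit vectors (Banach, 1938). Define
\[
D_h(U)=\sum_{k=1}^p h(u_k),\qquad T_h(U)=\bigl(h(u_k,u_k,u_k,e_l)\bigr)_{k,l},\qquad
\tn h=\max\{\|h\|_\infty,\|T_h(I)\|_\op\}.
\]
Let $A$ be skew-symmetric and write $UA=(v_1,\dots,v_p)'$. The first two derivatives of $D_h(Ue^{tA})/4$ at $t=0$ are
\begin{equation}\label{der}
\ip{T_h(U)}{UA}\qquad\text{and}\qquad 3\sum_{k}h(u_k,u_k,v_k,v_k)+\ip{T_h(U)}{UA^2}.
\end{equation}
Thus $U$ is stationary if and only if $T_h(U)U'$, or equivalently $U'T_h(U)$, is symmetric. A stationary point is a \emph{second-order point} if the second derivative in \eqref{der} is nonpositive for all $A$. Every local maximizer is a second-order point.

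\section{The Model, the Estimates and the Algorithms}

\subsection{Model and Estimates}

We observe $x_i=\mu+\Omega z_i$, $i=1,\dots,n$, where $\Omega$ is nonsingular and the $z_i=(z_{i1},\dots,z_{ip})'$ are independent and identically distributed.

\begin{assumption}\label{a1}
The components of $z_i$ are independent, with mean zero, variance one and finite fourth moments. At most one of the values $\kappa_k=E(z_{ik}^4)-3$ is zero.
\end{assumption}

Let $x_{st,i}$ be the observations standardized by the sample mean and the sample covariance matrix (with divisor $n$). Write
\[
\hat c(u)=\frac1n\sum_{i=1}^n(u'x_{st,i})^4-3\|u\|^4,\qquad
\hat C^{kl}=\hat c(e_k,e_l,\cdot,\cdot),\qquad
\hat d(u)=\sum_{k,l}(u'\hat C^{kl}u)^2 .
\]

\begin{definition}
The \emph{symmetric FastICA rotation} maximizes $\sum_k|\hat c(u_k)|$ over $\cU$. The \emph{JADE rotation} maximizes $D_{\hat d}(U)=\sum_{k,l}\|\diag(U\hat C^{kl}U')\|^2$ over $\cU$.
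\end{definition}

The unmixing matrix estimate is the product of the rotation and the standardizing matrix. The standardized $x_i$ and the standardized $z_i$ differ by an orthogonal transformation. All criteria and algorithms below are equivariant under such transformations, and we may therefore take $x_i=z_i$. The population versions of $\hat c$ and $\hat d$ are then
\[
c(u)=\sum_k\kappa_k(e_k'u)^4\qquad\text{and}\qquad d(u)=\sum_k\kappa_k^2(e_k'u)^4 .
\]
We write $K=\diag(\kappa_1,\dots,\kappa_p)$.

\subsection{Fixed-Point Algorithms}

\begin{definition}
The \emph{fixed-point algorithm} for $D_h$ with shift $\alpha\ge0$ is
\begin{equation}\label{alg}
U_{t+1}=\pol\bigl(T_h(U_t)+\alpha U_t\bigr).
\end{equation}
\end{definition}

The shift does not change the estimating equations. With $h=\hat c$, the choice $\alpha=0$ is the classical symmetric FastICA iteration, and $\alpha=2$ is the usual varimax iteration for standardized data. The choice $\alpha=3$ uses the moments $n^{-1}\sum_i(u'x_{st,i})^3x_{st,i}$. It is the algorithm of Zhai et al.\ (2020) applied to standardized data and, for positive kurtosis values, that of Miettinen et al.\ (2015, Section~4.3). With $h=\hat d$ we obtain a shifted version of the fixed-point algorithm for JADE in the latter paper.

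\section{Local Maxima of Fourth Moment Criteria}

We begin with a deterministic result. The case $f=0$ covers the population criteria.

\begin{theorem}\label{land}
\textup{(i)} For $0<a\le b$ there are constants $c_0\in(0,1/4]$ and $C$, depending only on $a$ and $b$, with the following property. Let $w_1,\dots,w_p\in[a,b]$, except that one of them may be zero, and let
\[
h(u)=\sum_k w_k(e_k'u)^4+f(u),
\]
where $f$ is a quartic form with $\tn f\le c_0/p$. Then there is $\hat U\in\cU$ with $\|\hat U-I\|\le C\sqrt p\,\tn f$ such that the second-order points of $D_h$ are exactly the matrices $PJ\hat U$. In particular, every local maximum is global.

\textup{(ii)} For every $p\ge8$ and $w_1=\dots=w_p=1$, there is $f$ with $\tn f=5/p$ for which $D_h$ has a strict local maximum that is not global.
\end{theorem}

\begin{remark}
The proof uses rotations in the planes spanned by a row $u_i$ and a coordinate vector $e_j$. These directions, and their curvature for equal weights and $f=0$, are found in Jin (2026), who selects one of them by means of a largest entry of $U$. We average over all $p^2$ directions instead. This balances unequal weights and avoids paying for the worst direction of the perturbation. The entries of $U$ close to $\pm1$ need a separate argument based on the estimating equations.
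\end{remark}

\section{Global Convergence of the Algorithms}

\subsection{Finite Samples---JADE and Symmetric FastICA}

For a bound that is explicit in $p$ we need the following.

\begin{assumption}\label{a2}
For some $L,\kappa_0>0$, we have $E\exp(z_{ik}^2/L^2)\le2$ for all $k$, and $|\kappa_k|\ge\kappa_0$ whenever $\kappa_k\ne0$.
\end{assumption}

\begin{theorem}\label{sample}
Under Assumptions \ref{a1} and \ref{a2}, consider either of the following cases.
\begin{itemize}
\item[\textup{(J)}] $h=\hat d$ and $w_k=\kappa_k^2$.
\item[\textup{(F)}] All $\kappa_k$ have the same sign $\pi\in\{-1,1\}$, $h=\pi\hat c$ and $w_k=|\kappa_k|$.
\end{itemize}
Fix $\alpha\ge1+\max_kw_k$ or, if the components have densities, any $\alpha\ge1/p$. With probability at least $1-Cp^3/n$, where $C$ depends only on $L$ and $\kappa_0$, the following hold.

\textup{(i)} $D_h$ is the JADE criterion in case \textup{(J)} and the symmetric FastICA criterion in case \textup{(F)}. If $\hat U$ is a global maximizer, the matrices $PJ\hat U$ are its only second-order points.

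\textup{(ii)} For almost every $U_0\in\cU$, the algorithm \eqref{alg} converges to one of the matrices $PJ\hat U$.
\end{theorem}

An approximate version of part (i) shows that the global maximum can be found by local search in polynomial time.

\begin{corollary}\label{poly}
The event in Theorem~\ref{sample} can be chosen so that the following also holds, with $c_1>0$ and $C$ depending only on $L$ and $\kappa_0$. Let $0<\eta\le c_1p^{-3/2}$. If both derivatives in \eqref{der} are at most $\eta$ whenever $\|A\|=1$, then $U$ is within $C\eta$ of some $PJ\hat U$. From every initial value, such a point is reached in $O(p\eta^{-3})$ steps along gradients and leading eigenvectors of the Hessian.
\end{corollary}

In fixed dimension, fourth moments are enough.

\begin{corollary}\label{fixed}
For fixed $p$ and under Assumption~\ref{a1} alone, conclusions \textup{(i)} and \textup{(ii)} of Theorem~\ref{sample} hold almost surely for all large $n$.
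\end{corollary}

Hence, when the eighth moments exist, the limiting distributions in Theorems~6 and~10 of Miettinen et al.\ (2015) apply, up to order and signs, to the output of \eqref{alg} from a single uniformly distributed initial value.

\begin{remark}
Zhai et al.\ (2020) bound the error of the \emph{global} maximizer of a sample fourth moment criterion in a Bernoulli--Gaussian model. Auddy and Yuan (2023) construct polynomial-time ICA estimates for sample sizes of roughly $p^2$ by means of a special initialization. Theorem~\ref{sample} addresses a different question: it controls the classical sample criteria on the whole group.
\end{remark}

\begin{remark}
JADE needs no condition on the signs. For the criterion $\sum_k|h(u_k)|$, however, Theorem~\ref{land}(i) has no analog with mixed signs. Take $p=2$, $\kappa_1=-\kappa_2=1$ and $h(u)=c(u)+\eps\|Qu\|_4^4$, where $Q$ is the rotation by $45^\circ$ and $\|\cdot\|_4$ is the $\ell_4$ norm. Near $Q$ the criterion equals $\eps\sum_k\|Qu_k\|_4^4$. Thus $Q$ is a false local maximizer for all small $\eps>0$.
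\end{remark}

\subsection{Kurtosis Values of Both Signs---The Classical Iteration}

For mixed signs we study the FastICA iteration directly. Let $\hat B=\sum_k\hat C^{kk}$. Up to a multiple of the identity, this is the kurtosis matrix used in FOBI (fourth order blind identification). Consider
\begin{equation}\label{damp}
U_{t+1}=\pol\bigl(T_{\hat c}(U_t)+\alpha U_t\hat B\bigr),
\quad\text{with population version}\quad
U_{t+1}=\pol\bigl((U_t^{\circ3}+\alpha U_t)K\bigr).
\end{equation}
The case $\alpha=0$ is again classical symmetric FastICA. Rows may change sign at every step, and convergence is here understood up to the signs of the rows.

\begin{definition}
Fix $\tau>0$. \emph{Safeguarded FastICA} runs \eqref{damp} with $\alpha=0$. If the second smallest singular value of $T_{\hat c}(U_t)$ ever falls below $\tau$, it continues with $\alpha=2$ until convergence, and then runs the classical iteration from that limit.
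\end{definition}

The threshold $\tau$ may be arbitrarily small. The safeguard then acts only when the classical update is close to being undefined.

\begin{theorem}\label{pop}
Under Assumption~\ref{a1}, each of the following holds for the population iteration and almost every $U_0\in\cU$.

\textup{(i)} For $\alpha=0$, either $U_t$ converges to a signed permutation matrix, or the two smallest singular values of $T_c(U_t)$ tend to zero.

\textup{(ii)} For every $\alpha>1$, and for all but finitely many $\alpha\in(0,1]$, $U_t$ converges to a signed permutation matrix.

\textup{(iii)} Safeguarded FastICA converges to a signed permutation matrix.
\end{theorem}

\begin{corollary}\label{mixed}
Let $p$ be fixed, and let Assumption~\ref{a1} hold with all $\kappa_k\ne0$. For almost every $U_0$, safeguarded FastICA started at $U_0$ returns the symmetric FastICA rotation, almost surely for all large $n$.
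\end{corollary}

\begin{remark}
Several tools in the proofs are known. Monotonicity for convex criteria under symmetric orthogonalization is in Erdogan (2009), and convexification by a shift is used by Kolda and Mayo (2011). Convergence through the {\L}ojasiewicz inequality follows Absil, Mahony and Andrews (2005) and Attouch and Bolte (2009). The scheme for avoiding saddle points is that of Lee et al.\ (2016). Their theorem needs an update that is a diffeomorphism, whereas ours can be discontinuous and can have a singular derivative. Lemmas~\ref{saddle} and~\ref{regular} deal with this.
\end{remark}

\section{Discussion}

The asymptotic variances of JADE and symmetric FastICA describe global maximizers. We have shown that, in the settings above, they also describe what a fixed-point algorithm returns from one random initial value.

Some questions remain open. We do not know whether the singular alternative in Theorem~\ref{pop}(i) can occur on a set of positive measure. The order $1/p$ in Theorem~\ref{land} is optimal for general perturbations, but we have not shown that actual samples must have size of order $p^3$. The bound on the number of steps in Corollary~\ref{poly} is for a search that uses second derivatives, and we have no such bound for \eqref{alg}. Finally, our convergence theorems do not cover the Jacobi implementation of JADE or nonlinearities other than the cubic one.

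\appendix
\section*{Appendix: Proofs of the Theorems}

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $a$ and $b$, or on $L$ and $\kappa_0$. Put $W=\diag(w_1,\dots,w_p)$.

\begin{proof}[Proof of Theorem~\ref{land}]
(i) Let $\eps=\tn f$ and let $U$ be a second-order point. Write
\[
T=T_h(U)=U^{\circ3}W+N,\qquad N=T_f(U).
\]
Each row of $N$ has norm at most $\eps$. The matrix with entries $q_{ij}=u_{ij}^2$ is doubly stochastic.

\emph{Step 1: one inequality for each entry.} Fix $(i,j)$ and take $A=u_ie_j'-e_ju_i'$ in \eqref{der}. Then
\[
v_k=1_{k=i}\,e_j-u_{kj}u_i,\qquad \sum_k\|v_k\|^2=2(1-q_{ij}).
\]
The $k$th row of $UA^2$ is $1_{k=i}(u_{ij}e_j-u_i)-u_{kj}(e_j-u_{ij}u_i)$. Symmetry of $TU'$ gives $\sum_ku_{kj}(TU')_{ki}=T_{ij}$, and hence
\[
\ip T{UA^2}=-\sum_{l\ne j}u_{il}T_{il}-\sum_{k\ne i}u_{kj}T_{kj}=-s_{ij}-\nu_{ij},
\]
where
\[
s_{ij}=\sum_{l\ne j}w_lq_{il}^2+w_j\sum_{k\ne i}q_{kj}^2,\qquad
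\nu_{ij}=\sum_{l\ne j}u_{il}N_{il}+\sum_{k\ne i}u_{kj}N_{kj}.
\]
Keeping only the terms with $k=i$ or $l=j$, we get
$\sum_{k,l}w_lq_{kl}v_{kl}^2\ge w_jq_{ij}(1-q_{ij})^2+q_{ij}s_{ij}$.
As the second derivative is nonpositive,
\begin{equation}\label{entry}
3w_jq_{ij}(1-q_{ij})^2\le(1-3q_{ij})s_{ij}+6\eps(1-q_{ij})+\nu_{ij}.
\end{equation}

Call an entry $(i,j)$ with $w_j>0$ \emph{large} if $q_{ij}>1/2$, and \emph{small} otherwise. Large entries lie in distinct rows and columns. After permuting rows and changing their signs, we may assume that they are the entries $(j,j)$, $j\in M$, and that $u_{jj}>0$ for $j\in M$. Let $R$ be the complement of $M$, and put
\[
\delta_j=1-q_{jj},\qquad \sigma=\sum_{j\in M}\delta_j,\qquad
\lambda^2=\sum_{j\in M}\delta_j^2,\qquad \Gamma=\sum_{\text{small}}q_{ij}^2 .
\]

\emph{Step 2: the small entries.} Multiplying \eqref{entry} by $q_{ij}/(1-q_{ij})$ gives, for a small entry,
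\[
3w_jq_{ij}^2(1-q_{ij})\le q_{ij}s_{ij}+6\eps q_{ij}+2q_{ij}|\nu_{ij}|.
\]
By double stochasticity,
\[
\sum_{i,j}q_{ij}s_{ij}=2\sum_{i,j}w_jq_{ij}^2(1-q_{ij}),\qquad
\sum_{i,j}q_{ij}|\nu_{ij}|\le2\sum_{k,l}|u_{kl}N_{kl}|\le2p\eps .
\]
Summing over the small entries and cancelling, we obtain
\begin{equation}\label{small}
\frac a2\,\Gamma\le\sum_{\text{small}}w_jq_{ij}^2(1-q_{ij})\le2b\sigma+10p\eps .
\end{equation}

\emph{Step 3: the large entries.} For these, $1-3q_{jj}<0$. Summing \eqref{entry} and using $|(1-u_{jj})N_{jj}|\le\eps\delta_j$ gives, in block notation,
\begin{equation}\label{large}
\lambda^2\lesssim\eps\sigma+|\ip{U_{MM}-I}{N_{MM}}|+|\ip{U_{MR}}{N_{MR}}|+|\ip{U_{RM}}{N_{RM}}|.
\end{equation}
We bound the three inner products by means of stationarity. Let $Y=(U^{\circ3}W)_{RR}$ and $\rho=\lambda+\eps\sqrt p$, and let $O(\rho)$ denote a matrix of Frobenius norm $\lesssim\rho$. For $j\in M$ we have $1-u_{jj}^3\le3\delta_j/2$. The off-diagonal entries of $U^{\circ3}$ in row $j$, and those in column $j$, have a sum of squares at most $\delta_j^3$. Thus $T=\diag(W_M,Y)+O(\rho)$, where $W_M=W_{MM}$. Symmetry of $TU'$ and of $U'T$ now yields
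\begin{equation}\label{three}
\begin{gathered}
W_MU_{MM}'=U_{MM}W_M+O(\rho),\\
W_MU_{MR}=U_{RM}'Y+O(\rho),\qquad U_{RM}W_M=YU_{MR}'+O(\rho).
\end{gathered}
\end{equation}
Note also that $\|U_{MR}\|^2\le\sigma$, $\|U_{RM}\|^2\le\sigma$ and $\|Y\|^2\lesssim\Gamma$.

Let $N^0=T_f(I)$, so that $\|N^0\|_\op\le\eps$ and $\|N^0\|\le\eps\sqrt p$. The $j$th rows of $N$ and $N^0$ differ in norm by at most $3\eps\|u_j-e_j\|$, and $\sum_{j\in M}\|u_j-e_j\|^2\le2\sigma$. In the first two inner products of \eqref{large} we may therefore replace $N$ by $N^0$ at a cost $\lesssim\eps\sigma$.

For the first one, write $U_{MM}=I-X+Z$ with $X$ symmetric and $Z$ skew-symmetric. Since $\|U_{MM}\|_\op\le1$, the matrix $X$ is nonnegative definite, and $\|X\|_*=\tr X\le\sigma$. By \eqref{three},
\[
ZW_M+W_MZ=XW_M-W_MX+O(\rho).
\]
The inverse of $Z\mapsto ZW_M+W_MZ$ is $F\mapsto\int_0^\infty e^{-tW_M}Fe^{-tW_M}\,dt$. It has norm at most $1/(2a)$ for both the nuclear and the Frobenius norm. So $U_{MM}-I$ is the sum of a matrix of nuclear norm $\lesssim\sigma$ and a term $O(\rho)$, and
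\[
|\ip{U_{MM}-I}{N^0_{MM}}|\lesssim\eps\sigma+\rho\eps\sqrt p .
\]
For the second one, $\|U_{RM}'Y\|_*\le\|U_{RM}\|\,\|Y\|$ and \eqref{three} give
\[
|\ip{U_{MR}}{N^0_{MR}}|\lesssim\eps\sqrt{\sigma\Gamma}+\rho\eps\sqrt p .
\]
For the third one we use the row norms of $N$. As $\sum_{k\in R}|u_{kl}|^3\le(\sum_{k\in R}q_{kl}^2)^{1/2}$, we have $\sum_l(\sum_k|Y_{kl}|)^2\lesssim\Gamma$. The sum of the row norms of $YU_{MR}'$ is at most
\[
\sum_{l\in R}\Bigl(\sum_{k\in R}|Y_{kl}|\Bigr)\Bigl(\sum_{j\in M}q_{jl}\Bigr)^{1/2}\lesssim\sqrt{\sigma\Gamma}.
\]
By \eqref{three}, $|\ip{U_{RM}}{N_{RM}}|\lesssim\eps\sqrt{\sigma\Gamma}+\rho\eps\sqrt p$ as well.

Inserting these bounds and \eqref{small} in \eqref{large} gives $\lambda^2\lesssim\eps\sigma+\lambda\eps\sqrt p+p\eps^2$. Hence $\lambda^2\lesssim\eps\sigma+p\eps^2$. Since $\sigma^2\le p\lambda^2$, we conclude that
\begin{equation}\label{both}
\sigma\lesssim p\eps\le c_0\qquad\text{and}\qquad\Gamma\lesssim p\eps\le c_0 .
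\end{equation}

\emph{Step 4: $U$ is close to $I$.} Suppose that $m\ge1$ indices $j\in R$ have $w_j>0$. Then $|R|\le m+1$, and the sum of $q_{ij}$ over these $j$ and over $i\in R$ is at least $m-\sigma$. If $\sigma\le1/2$, the Cauchy--Schwarz inequality gives
\[
\Gamma\ge\frac{(m-\sigma)^2}{m(m+1)}\ge\frac18 .
\]
This contradicts \eqref{both} for small $c_0$. So $M$ contains every $j$ with $w_j>0$. If $w_j=0$, then $1-q_{jj}\le\sigma$, and we choose the sign of that row so that $u_{jj}>0$. Altogether, $\|U-I\|^2\le4\sigma\lesssim c_0$.

\emph{Step 5: uniqueness.} Let now $U$ be any orthogonal matrix with $\|U-I\|\le r\le1$. In \eqref{der} we have $|u_{kl}|\le r$ for $l\ne k$, and $|v_{kk}|=|v_k'(e_k-u_k)|\le r\|v_k\|$. Also $\|U'T_h(U)-W\|\lesssim r+\eps\sqrt p$ and $\ip W{A^2}\le-a\|A\|^2/2$. For small constants $r$ and $c_0$, the second derivative in \eqref{der} is therefore at most $-a\|A\|^2/4$.

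If $c_0$ is small enough, any two points obtained in Step~4 are joined by a geodesic within this region. Both are stationary, so they coincide. A global maximizer exists and is a second-order point, which gives $\hat U$. Finally, the gradient at $I$ has norm $\lesssim\|N^0\|\le\eps\sqrt p$, and strong concavity gives $\|\hat U-I\|\lesssim\eps\sqrt p$.

(ii) Let $m$ be the power of two in $(p/2,p]$, and let $Q$ be an orthogonal $m\times m$ matrix with entries $\pm m^{-1/2}$. Put $U=\diag(Q,I)$, $\theta=5/p$ and $f(u)=\theta\sum_{k\le m}(u'u_k)^4$. Then $\|f\|_\infty=\theta$ and $T_f(I)=\diag(\theta I_m/m,0)$, so $\tn f=\theta$. Since $T_h(U)=\diag((1/m+\theta)Q,I)$, the point $U$ is stationary. The second derivative in \eqref{der} is at most
\[
(2/m-\theta)\sum_{k\le m}\|v_k\|^2-\sum_{k>m}\|v_k\|^2,
\]
which is negative for $A\ne0$. But $D_h(U)=p-m+1+\theta m<p\le D_h(I)$, because $m\ge8$.
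\end{proof}

For Theorems \ref{sample} and \ref{pop} we need four lemmas. The first one controls the sampling error.

\begin{lemma}\label{conc}
Under Assumptions \ref{a1} and \ref{a2}, let $0<\theta\le1$. With probability at least $1-Cp^3/n$, where $C$ depends only on $L$, $\kappa_0$ and $\theta$, we have $\tn{\hat c-c}\le\theta/p$ and $\tn{\hat d-d}\le\theta/p$.
\end{lemma}

\begin{proof}
We may assume that $n/p^3$ exceeds a large constant. Let $\eps=\theta_1/p$, where $\theta_1$ is a sufficiently small multiple of $\theta$. It suffices to show that both norms are $\lesssim\eps$.

We use Theorem~3.1 of Kuchibhotla and Chakrabortty (2022): if $Y_i$ are independent and centered, with $E\exp(|Y_i/\ell|^r)\le2$ for some $0<r<1$, then for all real $a_i$ and $t\ge0$,
\begin{equation}\label{KC}
\Pr\Bigl\{\Bigl|\sum_ia_iY_i\Bigr|>C_r\ell\Bigl(\Bigl(t\sum_ia_i^2\Bigr)^{1/2}+t^{1/r}\max_i|a_i|\Bigr)\Bigr\}\le2e^{-t}.
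\end{equation}
Put $\gamma_k=E(z_{ik}^3)$, $m_s(u)=E(u'z_i)^s$ and
\[
\Delta_s(u)=\frac1n\sum_i(u'z_i)^s-m_s(u),\qquad
\hat R_{kl}=\frac1n\sum_i(z_{ik}^3-\gamma_k)z_{il}.
\]
For unit vectors $u$ and $y$, the variable $u'z_i$ is sub-Gaussian. By \eqref{KC}, $\sum_ky_k(z_{ik}^3-\gamma_k)$ satisfies the moment condition with $r=2/3$ and $\ell\lesssim1$. Hence \eqref{KC} applies with $r=1/2$ and $\ell\lesssim1$ to $\Delta_s(u)$, $s\le4$, and to $y'(\hat R-E\hat R)u$.

Take $t=\theta_2\sqrt{n/p}$ with $\theta_2$ small. Then $\sqrt{t/n}+t^2/n\le2\sqrt{\theta_2}/p$. We take a union bound over $1/8$-nets of the unit sphere with at most $17^p$ points. As $E\hat R$ is diagonal, this shows that
\[
\|\Delta_s\|_\infty\le\eps\quad(s\le4),\qquad\|\off(\hat R)\|_\op\le\eps,
\]
outside an event of probability at most $Ce^{Cp-t}\le C'p^3/n$.

Regard $\Delta_2$ as a symmetric matrix. The standardizing matrix is $I-\Delta_2/2$, up to an error of operator norm $\lesssim\eps^2$. Since $m_4(u)=c(u)+3\|u\|^4$, expansion gives $f:=\hat c-c=f_1+f_2$, where
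\begin{align*}
f_1(u)&=\Delta_4(u)-6\|u\|^2u'\Delta_2u,\\
f_2(u)&=-2c(u,u,u,\Delta_2u)-4m_3(u)\,\bar z'u+f_3(u),\qquad\|f_3\|_\infty\lesssim\eps^2 .
\end{align*}
So $\|f\|_\infty\lesssim\eps$, which also bounds the diagonal of $T_f(I)$. Moreover,
\[
\off(T_f(I))=\off\bigl(\hat R-(3I+K/2)\Delta_2+T_{f_3}(I)\bigr),
\]
and $\|T_{f_3}(I)\|\lesssim\sqrt p\,\eps^2$. This proves $\tn f\lesssim\eps$.

For JADE, write $f[u,v]$ for the matrix $f(u,v,\cdot,\cdot)$. Then $\hat d-d=g_1+g_2$, with
\[
g_1(u)=2\sum_k\kappa_k(e_k'u)^2f(e_k,e_k,u,u),\qquad g_2(u)=\|f[u,u]\|^2 .
\]
We have $\|g_1\|_\infty\lesssim\eps$ and $\off(T_{g_1}(I))=K\off(T_f(I))$, so $\tn{g_1}\lesssim\eps$. Also $\|g_2\|_\infty\lesssim p\eps^2\le\eps$. It remains to bound the off-diagonal part of $T_{g_2}(I)$, whose $(j,k)$ entry is $\ip{f[e_j,e_j]}{f[e_j,e_k]}$.

For unit vectors, $\|f_1[u,v]\|\lesssim\sqrt p\,\eps$. Since $c$ and $m_3$ are diagonal forms with bounded coefficients, $\|f_2[u,v]\|\lesssim\eps+\sqrt p\,\eps^2\lesssim\eps$. The terms involving $f_2$ therefore contribute rows of norm $\lesssim\sqrt p\,\eps^2$, and so a matrix of norm $\lesssim p\eps^2\le\eps$. We are left with
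\[
X_{jk}=\sum_{l,m}f_1(e_j,e_j,e_l,e_m)f_1(e_j,e_k,e_l,e_m),\qquad j\ne k .
\]
Each factor is an average of $n$ independent centered variables with bounded fourth moments, and has $L^4$ norm $\lesssim n^{-1/2}$. The $O(p)$ terms in which $j,k,l,m$ are not distinct thus have total $L^2$ norm $\lesssim p/n$. The other terms add up to
\[
\frac1{n^2}\sum_{i,i'}(z_{ij}^2-1)z_{i'j}z_{i'k}\,\xi_{ii'},\qquad
\xi_{ii'}=\sum_{\substack{l\ne m\\ l,m\notin\{j,k\}}}z_{il}z_{im}z_{i'l}z_{i'm}.
\]
The summands are orthogonal. For different $i'$ this is due to the factor $z_{i'k}$. For equal $i'$ and different $i$, it is due to a factor $z_{ij}^2-1$ with $i\ne i'$. Further, $E\xi_{ii'}^2\le2p^2$ for $i\ne i'$, and $E\xi_{ii}^2\lesssim p^4$. Hence $EX_{jk}^2\lesssim p^2/n^2+p^4/n^3\lesssim p^2/n^2$. By Markov's inequality, $\sum_{j\ne k}X_{jk}^2\le\eps^2$ outside an event of probability at most $Cp^6/n^2\le Cp^3/n$.
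\end{proof}

The next two lemmas concern orbits $U_{t+1}=\pol(\nabla\phi(U_t))$, where $\phi$ is a polynomial on the $p\times p$ matrices.

\begin{lemma}\label{loj}
Suppose that, for some $C>0$ and all $U,V\in\cU$,
\begin{equation}\label{breg}
\|\nabla\phi(V)-\nabla\phi(U)\|^2\le C\{\phi(V)-\phi(U)-\ip{\nabla\phi(U)}{V-U}\}.
\end{equation}
Then $\nabla\phi(U_t)$ converges along every orbit.
\end{lemma}

\begin{proof}
Write $G_t=\nabla\phi(U_t)$. As $\ip{G_t}{U_{t+1}-U_t}\ge0$, we have
\[
\ell_t^2:=\phi(U_{t+1})-\phi(U_t)\ge\|G_{t+1}-G_t\|^2/C.
\]
So $\phi(U_t)$ increases to a limit $\phi_\infty$. Put $r_t=\phi_\infty-\phi(U_t)$. We may assume $r_t>0$ for all $t$, since otherwise $G_t$ is eventually constant.

The matrix $G_{t-1}$ is normal to $\cU$ at $U_t$. The gradient of $\phi$ on $\cU$ at $U_t$ therefore has norm at most $\sqrt C\ell_{t-1}$. By the {\L}ojasiewicz (1963) inequality for analytic functions and by compactness, this norm is at least a positive multiple of $r_t^\theta$, for some $\theta\in(0,1)$ and all large $t$. By concavity,
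\[
\ell_t^2\le\frac{r_t^\theta}{1-\theta}(r_t^{1-\theta}-r_{t+1}^{1-\theta})\le C'\ell_{t-1}(r_t^{1-\theta}-r_{t+1}^{1-\theta}).
\]
Thus $2\ell_t\le\ell_{t-1}+C'(r_t^{1-\theta}-r_{t+1}^{1-\theta})$. Summation gives $\sum_t\ell_t<\infty$.
\end{proof}

Call an update \emph{nonsingular} if it is smooth with an invertible derivative on an open set of full measure. Preimages of null sets are then null.

Let $U_*$ be the limit of an orbit. Then $S=\nabla\phi(U_*)U_*'$ is symmetric and nonnegative definite, and so $U_*$ is stationary. For skew-symmetric $A$ define
\[
H(A)=\nabla^2\phi(U_*)[AU_*,AU_*],\qquad \Lambda(A)=\tr(A'SA).
\]
The second derivative of $\phi(e^{tA}U_*)$ at zero is $H(A)-\Lambda(A)$. Call $U_*$ \emph{unstable} if $H$ is nonnegative definite, $H+\Lambda$ is positive definite, and $H(A)>\Lambda(A)$ for some $A$.

\begin{lemma}\label{saddle}
If the update is nonsingular, the initial values whose orbits converge to an unstable point form a null set.
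\end{lemma}

\begin{proof}
Fix an unstable $U_*$ and use the coordinates $A\mapsto e^AU_*$. Take $H+\Lambda$ as the inner product. Then $H$ and $\Lambda=\mathrm{Id}-H$ are self-adjoint operators with eigenvalues in $[0,1]$. Split $A=A^++A^-$ according to whether the eigenvalue of $H$ exceeds $1/2$ or not. The first subspace is nontrivial, and on it $H\ge1/2+\gamma$ for some $\gamma\in(0,1/2]$. Let $|A|=\max(|A^+|,|A^-|)$, where the two parts are measured in this inner product.

Consecutive points $A,B$ of an orbit satisfy $\sk\{\nabla\phi(e^AU_*)(e^BU_*)'\}=0$. This equation is smooth even where the update is not, and its linearization at $(0,0)$ is $HA=\Lambda B$. Hence there is an open neighborhood of $U_*$ in which the difference $\delta_t$ of any two orbits satisfies
\[
|\Lambda\delta_{t+1}-H\delta_t|\le\eta_t:=\tfrac\gamma4(|\delta_t|+|\delta_{t+1}|).
\]
It follows that
\[
(\tfrac12-\gamma)|\delta_{t+1}^+|\ge(\tfrac12+\gamma)|\delta_t^+|-\eta_t,\qquad
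\tfrac12|\delta_{t+1}^-|\le\tfrac12|\delta_t^-|+\eta_t .
\]
Suppose that $|\delta_t|=|\delta_t^+|>0$. The first inequality gives $|\delta_{t+1}|\ge\frac{2+3\gamma}{2-3\gamma}|\delta_t|$. If $|\delta_{t+1}|=|\delta_{t+1}^-|$, the second would give $|\delta_{t+1}|\le\frac{2+\gamma}{2-\gamma}|\delta_t|$, a contradiction. So $|\delta_{t+1}|=|\delta_{t+1}^+|$, and the difference keeps growing geometrically.

Two orbits that stay in the neighborhood forever must therefore have $|\delta_0^+|\le|\delta_0^-|$. Their initial points lie in a Lipschitz graph over a proper subspace, which is a null set. Countably many such neighborhoods cover all unstable points. An orbit converging to an unstable point eventually enters one of the corresponding null sets, and nonsingularity completes the proof.
\end{proof}

To verify nonsingularity, let $G$ be a matrix-valued polynomial of degree at most three with $G(JU)=JG(U)$. We allow two settings, $m=p$ and $m=p-1$. In the second, the last column of $G$ vanishes identically, and we work with matrices of determinant one. Let $G_1$ consist of the first $m$ columns of $G$.

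Suppose that $G_1(U)$ has distinct positive singular values. If $V$ is orthogonal and $V'G(U)$ is symmetric, then $V'G(U)$ is a symmetric square root of $G(U)'G(U)$. There are thus exactly $2^m$ such matrices $V$, which we call \emph{branches}. They depend analytically on $U$ locally, and one of them is $\pol(G(U))$. Call $U$ \emph{regular} for $G$ if, in addition, every branch has an invertible derivative at $U$. Multiplying $G$ by a nonzero number does not affect regularity.

\begin{lemma}\label{regular}
\textup{(a)} There is a polynomial $\Psi(U,G)$ in the entries of $U$ and the coefficients of $G$ that is nonzero exactly when $U$ is regular for $G$. If $G$ has a regular point, the update $U\mapsto\pol(G(U))$ is nonsingular.

\textup{(b)} Let $w_1,\dots,w_{p-1}>0$ and $w_p\ge0$, and suppose that $p\ge3$ or $w_1\ne w_2$. Then $G(U)=U^{\circ3}W$ has a regular point.
\end{lemma}

\begin{proof}
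(a) Let $s_1,\dots,s_m$ be the singular values of $G_1$, with an arbitrary choice of signs. The first $m$ columns of the corresponding branch are $G_1\,r(G_1'G_1)$, where $r$ is the Lagrange polynomial with $r(s_k^2)=1/s_k$. If $m=p-1$, the last column is given by cofactors.

Differentiate the symmetry of $V'G$, writing $dV=VB$. This gives
\[
B(V'G)+(V'G)B=2\sk(V'\,dG).
\]
The left side is an invertible function of the skew-symmetric matrix $B$, because no two eigenvalues of $V'G$ with different indices sum to zero. So the branch has an invertible derivative if and only if the map $A\mapsto\sk(V'\,DG(U)[AU])$ on skew-symmetric matrices has a nonzero determinant.

Multiply these determinants over all choices of signs, and then by a sufficiently high power of $\prod_ks_k^2\prod_{k<l}(s_k^2-s_l^2)^2$. The result is a polynomial that is divisible by this last product and invariant under permutations and sign changes of the $s_k$. It depends on the $s_k$ only through the characteristic polynomial of $G_1'G_1$. This is $\Psi$.

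If $\Psi(\cdot,G)$ is nonzero at one point, it is nonzero almost everywhere on that connected component of $\cU$, by analyticity. The relation $G(JU)=JG(U)$ covers the other component.

(b) Take $U=e^{tA}$ and put $r_j=\sum_lA_{jl}^2$. As $t\to0$,
\[
G_{jj}=w_j(1-\tfrac32t^2r_j)+O(t^4),\qquad
G_{jk}=w_k\{t^3A_{jk}^3+\tfrac32t^4A_{jk}^2(A^2)_{jk}\}+O(t^5)\quad(j\ne k).
\]
For generic $A$, we have $r_j\ne r_k$ whenever $j\ne k$ and $w_j=w_k$. For small $t\ne0$ the singular values of $G_1$ are then distinct and positive.

Fix $J=\diag(J_1,\dots,J_p)$ and look for a branch $V=e^BJ$ with $B$ skew-symmetric. Call the pair $\{j,k\}$ \emph{resonant} if $w_j=w_k$ and $J_j=-J_k$. No triangle consists of resonant pairs only. Substitute $B_{jk}=t^2b_{jk}$ for resonant pairs and $B_{jk}=t^3b_{jk}$ for the others. Symmetry of $Je^{-B}G$ reads
\[
(J_jG_{kk}+J_kG_{jj})B_{jk}=J_jG_{jk}-J_kG_{kj}+\text{remainder}.
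\]
The remainder is $O(t^4)$. For a resonant pair it is $O(t^5)$, since every product $B_{jl}B_{lk}$ then has a nonresonant factor. Divide the nonresonant equations by $t^3$ and the resonant ones by $t^4$. The resulting system is analytic in $(t,A,b)$. At $t=0$ it is linear and diagonal in $b$, with the unique solution
\begin{equation}\label{lead}
b_{jk}=A_{jk}^3\quad\text{(nonresonant)},\qquad
b_{jk}=\frac{2A_{jk}^2(A^2)_{jk}}{r_j-r_k}\quad\text{(resonant)}.
\end{equation}
The implicit function theorem gives an analytic solution $b(t,A)$. The different $J$, of determinant one if $m=p-1$, give all $2^m$ branches. It therefore suffices to show that, for each $J$, the Jacobian of the rational map \eqref{lead} is not identically zero.

The Jacobian matrix is block triangular, and only the resonant block needs attention. Set $A_{jk}=s^{n_{jk}}$ for $j<k$, and let $s\downarrow0$. Here the $n_{jk}$ are distinct powers of two, and resonant pairs have larger exponents than all nonresonant pairs. Let $\{j,k\}$ be resonant. In $(A^2)_{jk}=\sum_lA_{jl}A_{lk}$ a single monomial dominates, and it contains at most one resonant variable. In $r_j-r_k=\sum_{l\ne j,k}(A_{jl}^2-A_{kl}^2)$ a single nonresonant monomial dominates. Hence the resonant block of $\partial\log|b|/\partial\log|A|$ tends to $2I+E$, where each row of $E$ has at most one nonzero entry, equal to one. This limit is diagonally dominant and thus invertible.
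\end{proof}

\begin{proof}[Proof of Theorem~\ref{sample} and Corollary~\ref{fixed}]
We may assume $n\ge p^3$. By Lemma~\ref{conc}, with the stated probability,
\begin{equation}\label{event}
h(u)=\sum_kw_k(e_k'u)^4+f(u),\qquad\eps=\tn f\le\min(c_0,\kappa_0)/(2p).
\end{equation}
In the setting of Corollary~\ref{fixed}, let $\kappa_0$ be the smallest nonzero $|\kappa_k|$. Then \eqref{event} holds almost surely for all large $n$ by the law of large numbers. In case (F) we have $\pi c(u)\ge\kappa_0/p$ on the unit sphere, so $h=|\hat c|$ there. Part (i) now follows from Theorem~\ref{land}.

For (ii), take $\phi(U)=D_h(U)/4+\alpha\|U\|^2/2$, whose gradient is $G(U)=T_h(U)+\alpha U$. On the convex set of matrices with rows of norm at most one, the Hessian of $\phi$ is at least $\alpha-3\eps>0$. Thus \eqref{breg} holds and $G$ is injective on $\cU$. By Lemma~\ref{loj}, every orbit converges. At the limit $H$ is positive definite, so by (i) the limit is either some $PJ\hat U$ or unstable. In view of Lemma~\ref{saddle}, it remains to show that the update is nonsingular.

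If $\alpha\ge1+\max_kw_k$, then $\|T_h(U)\|_\op\le\max_kw_k+\eps\sqrt p<\alpha$. Hence $G(U)$ is always invertible and the update is analytic on $\cU$. At the fixed points $PJ\hat U$ its derivative is $\Lambda^{-1}H$, which is invertible. Both components of $\cU$ contain such points, so the update is nonsingular.

Now suppose that the components have densities. Since $n\ge4p$, we can form an artificial data set consisting of the points $\pm a_ke_k$ and $\pm b_ke_k$, with $a_k^2+b_k^2=n/2$, and of zeros. It is standardized, and
\[
\hat c(u)=\sum_k\beta_k(e_k'u)^4-3\|u\|^4,
\]
where $\beta$ can be any point of $[n/4,n/2]^p$. The corresponding map $G=G_\beta$ depends polynomially on $\beta$. Fix $\beta^0$ with distinct positive entries and let $s\to\infty$. In case (F), $G_{s\beta^0}/s$ tends to $\pi U^{\circ3}\diag(\beta^0)$. In case (J), $G_{s\beta^0}/s^2$ tends to $U^{\circ3}\diag(\beta^0)^2$. By Lemma~\ref{regular}, there is $U$ such that the polynomial $\beta\mapsto\Psi(U,G_\beta)$ is not identically zero. It is then nonzero at some point of the cube.

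For this $U$, the number $\Psi(U,G)$ is an analytic function of the data on the connected open set where the sample covariance matrix is nonsingular. We have shown that it does not vanish identically. It is therefore nonzero almost surely, and Lemma~\ref{regular}(a) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{poly}]
Assume \eqref{event}. Let $Y=(y_1,\dots,y_p)'=\sk(T_h(U)U')U$, so that $\|Y\|\le\eta$ and $y_k'u_k=0$. Put
\[
g(u)=14\eta\sum_k(u'u_k)^4-4\sum_k(u'u_k)^3u'y_k .
\]
Then $T_g(U)=14\eta U-Y$, so $U$ is stationary for $D_{h+g}$. For $\|A\|=1$, the first sum contributes $-14\eta$ to the second derivative in \eqref{der}, and the second sum at most $13\eta$. Thus $U$ is a second-order point of $D_{h+g}$.

As $\tn g\le18\sqrt p\,\eta$, Theorem~\ref{land} applies to $h+g$ for small $c_1$. Up to order and signs, it places $U$ in the region where $D_h$ is strongly concave (Step~5). The gradient bound then gives a distance $\lesssim\eta$ to $\hat U$.

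Since $\|h\|_\infty\lesssim1$ and $\|T_h(U)\|_\op\lesssim1$, the second and third derivatives of $D_h$ along geodesics of unit speed are $\lesssim1$. If a derivative in \eqref{der} exceeds $\eta$, a step of length proportional to $\eta$ in the direction $A$ or $-A$ increases $D_h$ by at least a constant times $\eta^3$. The range of $D_h$ has length $\lesssim p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pop}]
Write $K=W\Pi$, where $w_k=|\kappa_k|$ and $\Pi$ is a diagonal matrix of signs. Changing the signs of columns commutes with both the entrywise cube and $\pol$. Hence $V_t=U_t\Pi^t$ satisfies
\[
V_{t+1}=\pol(\nabla\phi(V_t)),\qquad
\phi(V)=\sum_{k,l}w_l\Bigl(\frac{v_{kl}^4}4+\frac{\alpha v_{kl}^2}2\Bigr),\qquad
\nabla\phi(V)=(V^{\circ3}+\alpha V)W .
\]
The signs of the kurtosis values have disappeared. It suffices to consider convergence of $V_t$ to a signed permutation, for $U_t$ then converges up to the signs of its rows. If a kurtosis value is zero, let it be $\kappa_p$. The sign of the last column of $V_t$ is then arbitrary and has no effect on later steps, and we choose it so that $\det V_t=1$.

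For $|x|,|y|\le1$,
\[
y^4-x^4-4x^3(y-x)=(y-x)^2(y^2+2xy+3x^2),
\]
and the right side is at least a positive constant times $(y^3-x^3)^2$. So \eqref{breg} holds for every $\alpha\ge0$. Since $\nabla\phi(V)$ determines $V$, Lemma~\ref{loj} shows that $V_t$ converges to some $V_*$.

For $\alpha=0$ the update is nonsingular by Lemma~\ref{regular}. As $\Psi$ is polynomial in $\alpha$, the same holds for all but finitely many $\alpha$. In the excluded case $p=2$, $w_1=w_2$, the update sends the rotation angle $\theta$ to the argument of $\cos^3\theta+\alpha\cos\theta+i(\sin^3\theta+\alpha\sin\theta)$. This map is analytic and nonconstant, and so nonsingular. For $\alpha>1$ the matrix $V^{\circ3}+\alpha V$ is always invertible, and the update is analytic. Its derivative at $I$ is $\alpha/(1+\alpha)$ times the identity, so it is again nonsingular.

The quadratic part of $\phi$ is constant on $\cU$. If $V_*$ is not a signed permutation, Theorem~\ref{land} with $f=0$ therefore gives $H(A)>\Lambda(A)$ for some $A$. Moreover, $H$ is nonnegative definite. Recall that a nonzero skew-symmetric matrix has rank at least two. If $\alpha>0$, it follows that
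\[
H(A)\ge\alpha\sum_lw_l\|AV_*e_l\|^2>0\qquad(A\ne0),
\]
and Lemma~\ref{saddle} gives (ii). If $\alpha=0$ and $V_*^{\circ3}W$ has rank at least $p-1$, then $\Lambda$ is positive definite for the same reason. The matrices $T_c(U_t)$ and $V_t^{\circ3}W$ have the same singular values, and so Lemma~\ref{saddle} gives (i).

For (iii), almost every orbit that never triggers the safeguard converges to a signed permutation, by (i). For each $t$, the initial values that are mapped in $t$ classical steps into the exceptional set of (ii) form a null set. Finally, the classical iteration fixes signed permutations up to signs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mixed}]
Up to row signs, the two population updates are
\[
U\mapsto\Pi\pol((U^{\circ3}+\alpha U)K),\qquad\alpha\in\{0,2\}.
\]
They fix $I$, and their derivatives there are $A\mapsto\frac{\alpha}{1+\alpha}\Pi A\Pi$. They are thus contractions of a small closed geodesic ball $\mathcal B$ about $I$ into its interior. Almost surely, the sample updates converge to the population updates locally in $C^1$ wherever the population update matrix is invertible. For large $n$ they are therefore contractions of $\mathcal B$ as well.

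The criterion $\sum_k|\hat c(u_k)|$ converges uniformly to $\sum_k|c(u_k)|$, whose maximizers are the signed permutations (Miettinen et al., 2015, Theorem~2). So the symmetric FastICA rotation has a version $\hat U\to I$. For large $n$, the matrix $\Pi T_{\hat c}(\hat U)\hat U'$ is symmetric by stationarity, and positive definite because it is close to $\diag(|\kappa_k|)$. Hence $\hat U$ is the unique fixed point in $\mathcal B$ of the sample update with $\alpha=0$. It remains to show that the sample orbit reaches some $PJ\mathcal B$.

By the proof of Theorem~\ref{pop}, almost every $U_0$ has the following properties at the population level. For every switching time from $\alpha=0$ to $\alpha=2$, all update matrices along the orbit are invertible and the orbit converges to a signed permutation. In addition, at some time $t_0$ the classical orbit either lies in the interior of some $PJ\mathcal B$, or has its second smallest singular value below $\tau$. For large $n$, the sample orbit therefore either lies in $PJ\mathcal B$ at time $t_0$, or switches at one of the times $0,\dots,t_0$. In each of these finitely many cases, it follows the corresponding population orbit into some $PJ\mathcal B$ in a bounded number of steps.

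The argument also applies to initial values that converge to $U_0$. This accounts for the orthogonal matrix relating the standardized $x_i$ and $z_i$, which converges almost surely.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMA} Absil, P.-A., Mahony, R. and Andrews, B. (2005). Convergence of the iterates of descent methods for analytic cost functions. \emph{SIAM J. Optim.} \textbf{16} 531--547.

\bibitem{AB} Attouch, H. and Bolte, J. (2009). On the convergence of the proximal algorithm for nonsmooth functions involving analytic features. \emph{Math. Program.} \textbf{116} 5--16.

\bibitem{AY} Auddy, A. and Yuan, M. (2023). Large dimensional independent component analysis: Statistical optimality and computational tractability. arXiv:2303.18156.

\bibitem{Ba} Banach, S. (1938). \"Uber homogene Polynome in $(L^2)$. \emph{Studia Math.} \textbf{7} 36--44.

\bibitem{Bo} Boumal, N. (2024). Maximizing the 4-norm over orthogonal matrices has a benign landscape. \emph{Race to the Bottom: the OPTIM@EPFL blog}.

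\bibitem{CS} Cardoso, J.-F. and Souloumiac, A. (1993). Blind beamforming for non-Gaussian signals. \emph{IEE Proc. F} \textbf{140} 362--370.

\bibitem{Co} Comon, P. (1994). Independent component analysis, a new concept? \emph{Signal Process.} \textbf{36} 287--314.

\bibitem{DL} Delfosse, N. and Loubaton, P. (1995). Adaptive blind separation of independent sources: A deflation approach. \emph{Signal Process.} \textbf{45} 59--83.

\bibitem{Er} Erdogan, A. T. (2009). On the convergence of ICA algorithms with symmetric orthogonalization. \emph{IEEE Trans. Signal Process.} \textbf{57} 2209--2221.

\bibitem{Hy} Hyv\"arinen, A. (1999). Fast and robust fixed-point algorithms for independent component analysis. \emph{IEEE Trans. Neural Netw.} \textbf{10} 626--634.

\bibitem{HO} Hyv\"arinen, A. and Oja, E. (1997). A fast fixed-point algorithm for independent component analysis. \emph{Neural Comput.} \textbf{9} 1483--1492.

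\bibitem{Ji} Jin, D. (2026). Local maxima of the entrywise $\ell_4$ norm on the orthogonal group. arXiv:2607.12431.

\bibitem{Ka} Kaiser, H. F. (1958). The varimax criterion for analytic rotation in factor analysis. \emph{Psychometrika} \textbf{23} 187--200.

\bibitem{KM} Kolda, T. G. and Mayo, J. R. (2011). Shifted power method for computing tensor eigenpairs. \emph{SIAM J. Matrix Anal. Appl.} \textbf{32} 1095--1124.

\bibitem{KCh} Kuchibhotla, A. K. and Chakrabortty, A. (2022). Moving beyond sub-Gaussianity in high-dimensional statistics: Applications in covariance estimation and linear regression. \emph{Inf. Inference} \textbf{11} 1389--1456.

\bibitem{Le} Lee, J. D., Simchowitz, M., Jordan, M. I. and Recht, B. (2016). Gradient descent only converges to minimizers. In \emph{Proc. 29th Conference on Learning Theory} 1246--1257.

\bibitem{LUC} Li, J., Usevich, K. and Comon, P. (2018). Globally convergent Jacobi-type algorithms for simultaneous orthogonal symmetric tensor diagonalization. \emph{SIAM J. Matrix Anal. Appl.} \textbf{39} 1--22.

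\bibitem{Lo} {\L}ojasiewicz, S. (1963). Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels. In \emph{Les \'Equations aux D\'eriv\'ees Partielles} 87--89. CNRS, Paris.

\bibitem{MTNO} Miettinen, J., Taskinen, S., Nordhausen, K. and Oja, H. (2015). Fourth moments and independent component analysis. \emph{Statist. Sci.} \textbf{30} 372--390.

\bibitem{OY} Oja, E. and Yuan, Z. (2006). The FastICA algorithm revisited: Convergence analysis. \emph{IEEE Trans. Neural Netw.} \textbf{17} 1370--1381.

\bibitem{Zh} Zhai, Y., Yang, Z., Liao, Z., Wright, J. and Ma, Y. (2020). Complete dictionary learning via $\ell^4$-norm maximization over the orthogonal group. \emph{J. Mach. Learn. Res.} \textbf{21}(165) 1--68.

\end{thebibliography}
\end{document}
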